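\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{Correlation Inequalities for Mixed Intersection Numbers on K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove sharp correlation inequalities for intersection numbers of nef classes on compact K\"ahler manifolds, in the presence of arbitrary auxiliary nef classes. This answers a question of Huh, Micha{\l}ek, Wang, and Xiao (2026), and gives the mixed reverse Khovanskii--Teissier inequality with its optimal constant. The main tool is an approximate Calabi--Yau theorem for Hessian equations built from several different K\"ahler forms.
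\end{abstract}

\section{Introduction}

A real $(1,1)$-class on a compact connected K\"ahler manifold $X$ is called nef if it is a limit of K\"ahler classes. Examples are the classes of ample divisors and of closed semipositive forms. We write $(\alpha_1 \cdots \alpha_n)$ for the integral of a product of top degree. If $X$ has dimension $d+k$, the classes $\alpha,\beta,\gamma_1,\dots,\gamma_k$ are nef, and $\gamma=\gamma_1\cdots\gamma_k$, then the Khovanskii--Teissier inequality says that the sequence
$$ (\alpha^{d-j}\beta^j\gamma), \qquad j=0,\dots,d, $$
is log-concave (see \cite{Gr}, \cite{DN}). This is the complex counterpart of the Alexandrov--Fenchel inequality. We call $\gamma_1,\dots,\gamma_k$ the auxiliary classes.

Intersection numbers obey further inequalities, which do not follow from log-concavity. The best known is the reverse Khovanskii--Teissier inequality (see \cite{Po}, \cite{LX}, \cite{JL}). Huh, Micha{\l}ek, Wang, and Xiao \cite{HMWX} recently placed both inequalities in one family, indexed by covers of multisets. They proved the whole family on projective varieties with arbitrary auxiliary divisors, and on K\"ahler manifolds without auxiliary classes. They left open whether auxiliary classes are allowed on K\"ahler manifolds (see the paragraph after \cite[Corollary 1.4]{HMWX}).

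In this article, we show that they are. Let $B$ be a multiset, that is, a function from a finite set to the nonnegative integers, and let $|B|=\sum_e B(e)$. For $r\geq1$, an $r$-cover of $B$ is a list of multisets $I_1,\dots,I_m\leq B$ with sum $rB$. We set
$$ B!=\prod_e B(e)!, \qquad \binom{B}{I}=\frac{B!}{I!\,(B-I)!}, \qquad \alpha^{[j]}=\frac{\alpha^j}{j!}, \qquad \beta^{[I]}=\prod_e\beta_e^{[I(e)]}. $$
An irreducible complex subvariety $Y\subset\P^{n_1}\times\dots\times\P^{n_s}$ of codimension $k$ determines a homogeneous polynomial of degree $k$,
\begin{equation}\label{covol}
f(x_1,\dots,x_s)=\sum_{0\leq a_i\leq n_i} x_1^{a_1}\cdots x_s^{a_s}\int_Y H_1^{n_1-a_1}\cdots H_s^{n_s-a_s},
\end{equation}
where the $H_i$ are the hyperplane classes. Limits of positive multiples of such polynomials are called covolume polynomials \cite{Al}. Monomials and Schur polynomials are examples (see \cite{HMMS}).

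\begin{theo}\label{cover}
Let $X$ be a compact connected K\"ahler manifold of dimension $d+k$, let $\alpha$, $\beta_e$ and $\gamma_i$ be nef classes, and let $\gamma=\gamma_1\cdots\gamma_k$. Then, for every $r$-cover $I_1,\dots,I_m$ of a multiset $B$ with $|B|=d\geq1$,
$$ \prod_{j=1}^m\binom{B}{I_j}\cdot\big(\beta^{[B]}\gamma\big)^r\big(\alpha^{[d]}\gamma\big)^{m-r}\leq\prod_{j=1}^m\big(\beta^{[I_j]}\alpha^{[d-|I_j|]}\gamma\big). $$
The same holds for $\gamma=f(\gamma_1,\dots,\gamma_s)$, where $f$ is any covolume polynomial of degree $k$.
\end{theo}

The constant is optimal for every cover, with equality on a product of projective spaces \cite[Example 1.8]{HMWX}. A partition of a set into two parts gives the following.

\begin{coro}\label{rKT}
Let $X$ and $\gamma$ be as in Theorem \ref{cover}, and let $\alpha,\beta_1,\dots,\beta_d$ be nef. Then, for $1\leq j<d$,
$$ (\beta_1\cdots\beta_d\,\gamma)\,(\alpha^d\gamma)\leq\binom{d}{j}\,(\beta_1\cdots\beta_j\,\alpha^{d-j}\gamma)\,(\beta_{j+1}\cdots\beta_d\,\alpha^j\gamma). $$
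\end{coro}

Inequalities of this form were obtained by Hu and Xiao \cite{HX} from the theory of Lorentzian polynomials \cite{BH}, with the constant $2^{j(d-j)}$. For $j=d/2$, Corollary \ref{rKT} replaces $2^{d^2/4}$ by a constant smaller than $2^d$.

On a projective variety, an auxiliary class can be removed by passing to a hyperplane section. A K\"ahler manifold may contain no hypersurface at all. When $k=0$, the proofs in \cite{Po}, \cite{LX}, \cite{HMWX} use Yau's theorem \cite{Y} to prescribe the volume form of a representative of $\alpha$, and then integrate a pointwise inequality. With auxiliary classes, the corresponding equation is
\begin{equation}\label{mixed}
(\alpha+dd^c\varphi)^d\wedge\gamma_1\wedge\dots\wedge\gamma_k=\Omega.
\end{equation}
If all the forms $\gamma_i$ coincide, this is the complex Hessian equation. It was solved in \cite{HMW}, \cite{DK}, \cite{Sz}, and applied to intersection numbers by Xiao \cite{X}. The estimates in these works use that the operator is a symmetric function of eigenvalues, which fails for general $\gamma_i$.

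We solve \eqref{mixed} up to an arbitrarily small loss of mass. Fix a positive $(1,1)$-form $\omega$ and put $\Theta=\gamma_1\wedge\dots\wedge\gamma_k$. A real $(1,1)$-form $\alpha$ is called admissible if $\alpha^j\wedge\omega^{d-j}\wedge\Theta>0$ everywhere for $j=1,\dots,d$. Positive forms are admissible. All forms in this article are smooth.

\begin{theo}\label{CY}
Let $X$ be a compact connected K\"ahler manifold of dimension $d+k$, where $d\geq2$. Let $\omega,\gamma_1,\dots,\gamma_k$ be K\"ahler forms, and let $\alpha$ be a closed admissible form. If $\Omega$ is a volume form with $\int_X\Omega<\int_X\alpha^d\wedge\Theta$, then there is a smooth function $\varphi$ such that $\alpha+dd^c\varphi$ is admissible and
$$ (\alpha+dd^c\varphi)^d\wedge\Theta\geq\Omega \quad \mbox{everywhere on } X. $$
\end{theo}

By Stokes' theorem, the threshold $\int_X\alpha^d\wedge\Theta$ cannot be raised. We do not prove that \eqref{mixed} has a smooth solution at the threshold, and Theorem \ref{cover} does not require it.

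Section 2 proves Theorem \ref{CY}, in a version that allows first order terms. Section 3 uses that version to prove Theorem \ref{cover}.

\section{Proof of Theorem \ref{CY}}

Throughout this section, $Z$ is a compact connected complex manifold of dimension $n=d+k$, where $d\geq2$, equipped with a Riemannian metric $g$. The $(1,1)$-forms $\omega,\gamma_1,\dots,\gamma_k$ are positive, $\alpha$ is a real $(1,1)$-form, and $\Omega$ is a volume form. We do not assume that these forms are closed. We fix an operator
$$ Du=dd^cu+\sum_e(V_eu)\,\theta_e, \qquad dd^c=\frac{i}{2\pi}\partial\bar\partial, $$
given by finitely many smooth real vector fields $V_e$ and real $(1,1)$-forms $\theta_e$. The letters $c,C$ denote positive constants depending only on these data.

Let us recall some facts from G{\aa}rding's theory. A real homogeneous polynomial $p$ of degree $N$ is hyperbolic with respect to a vector $E$ if $p(E)>0$ and, for every $A$,
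$$ p(A-tE)=p(E)\prod_{j=1}^N(\ell_j(A)-t) $$
with real roots $\ell_1(A)\geq\dots\geq\ell_N(A)$. Its cone is $\Gamma_p=\{\ell_N>0\}$. We write $\partial_Q$ for the derivative in the direction $Q$.

\begin{theo}[\cite{Ga}, \cite{HL}]\label{garding}
The set $\Gamma_p$ is an open convex cone, on which $p^{1/N}$ is concave. The polynomial $p$ is hyperbolic with respect to each point of $\Gamma_p$, with the same cone. If $Q\in\Gamma_p$ and $N\geq2$, then $\partial_Qp$ is hyperbolic and its cone contains $\Gamma_p$. If $Q\in\overline{\Gamma_p}$, then $\ell_j(A+Q)\geq\ell_j(A)$ for all $A$ and $j$.
\end{theo}

Suppose that $Q-\kappa E$ and $\kappa'E-Q$ lie in $\overline{\Gamma_p}$. For $s>0$, the quotients $(\ell_j(A+sQ)-\ell_j(A))/s$ then lie in $[\kappa,\kappa']$. Letting $s\to0$ along a subsequence gives
\begin{equation}\label{weights}
\partial_Qp(A-tE)=p(E)\sum_{j=1}^Nw_j\prod_{i\neq j}(\ell_i(A)-t), \qquad \kappa\leq w_j\leq\kappa'.
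\end{equation}

For $x\in Z$ and a real $(1,1)$-form $A$ at $x$, set $h_x(A)=A^d\wedge\Theta/\Omega$. In an $\omega$-unitary frame, $A$ is a Hermitian matrix and $h_x$ is a positive multiple of $\partial_{\gamma_1}\cdots\partial_{\gamma_k}\det$. Hence $h_x$ is hyperbolic with respect to $\omega$. Its cone $\Gamma_x$ consists of the forms that are admissible at $x$. Concavity and homogeneity give
\begin{equation}\label{tangent}
\partial_{A'}h_x(A)\geq d\,h_x(A)^{1-1/d}\,h_x(A')^{1/d}, \qquad A,A'\in\Gamma_x.
\end{equation}
Moreover,
\begin{equation}\label{elliptic}
\partial_Qh_x(A)>0 \qquad \mbox{if } A\in\Gamma_x,\ Q\geq0,\ Q\neq0.
\end{equation}
Indeed, the weights in \eqref{weights} are then nonnegative, and comparing leading coefficients shows that their sum is a positive multiple of $Q\wedge\omega^{d-1}\wedge\Theta/\Omega>0$.

Define $F(A)$ as the unique real number $s$ such that
$$ A-s\omega\in\Gamma_x \qquad \mbox{and} \qquad h_x(A-s\omega)=1. $$
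By the implicit function theorem and \eqref{elliptic}, $F$ is smooth in $(x,A)$ and has a positive derivative in every nonzero semipositive direction. It is concave in $A$, because $F(A+t\omega)=F(A)+t$ and the set $\{F\geq0\}=\{A\in\Gamma_x:h_x(A)\geq1\}$ is convex. The heart of the proof is the following existence result.

\begin{lem}\label{main}
There is $\lambda>1$ such that, for every smooth function $\psi$, the equation
\begin{equation}\label{resolvent}
F(\alpha+D\varphi)=\lambda\varphi-\psi
\end{equation}
has a unique smooth solution. Solutions $\varphi,\varphi'$ with data $\psi,\psi'$ satisfy
\begin{equation}\label{contraction}
\lambda\|\varphi-\varphi'\|_\infty\leq\|\psi-\psi'\|_\infty.
\end{equation}
\end{lem}

What matters is that $\lambda$ does not depend on $\psi$. Using a large zeroth order coefficient to bound second derivatives is a classical device for degenerate elliptic equations (see \cite{OR}, \cite{K}). To apply it, we must control how the cones $\Gamma_x$ vary with $x$, uniformly up to their singular boundary points. The next two lemmas do this. The first uses a weighted form of the classical fact that the critical points of a real-rooted polynomial keep a proportional distance from the neighbouring roots.

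\begin{lem}\label{minors}
Let $A\in\Gamma_x$ have roots $\ell_1\geq\dots\geq\ell_d>0$ for $h_x$. Put $\nu=\ell_{d-1}$ and $\tau=\partial_\omega h_x(A)$. For $0\leq q\leq d$, every $q\times q$ minor of $A$ in an $\omega$-unitary frame has absolute value at most $C\tau\nu^{q-d+1}$.
\end{lem}

\begin{proof}
Choose $K\geq1$ with $\omega/K\leq\gamma_i\leq K\omega$ for all $i$. Consider one step in the passage from $\det$ to $h_x$, from a polynomial $p$ of degree $N\geq d+1$ to $\partial_{\gamma_i}p$. Let $y_1\geq\dots\geq y_N$ and $y_1'\geq\dots\geq y_{N-1}'$ be their roots at $A$. Formula \eqref{weights} holds with weights in $[1/K,K]$. Thus $y_j'=y_j$ if $y_j=y_{j+1}$. Otherwise $y_j'$ is the solution $t\in(y_{j+1},y_j)$ of
$$ \sum_{l\leq j}\frac{w_l}{y_l-t}=\sum_{l>j}\frac{w_l}{t-y_l}. $$
The left side is between $1/K$ and $NK$ times $1/(y_j-t)$. The right side is between $1/K$ and $NK$ times $1/(t-y_{j+1})$. So, in both cases,
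$$ \min\{y_j-y_j',\ y_j'-y_{j+1}\}\geq c\,(y_j-y_{j+1}). $$
For $j\leq N-2$, it follows that
$$ y_j'-y_{N-1}'\geq c(y_j-y_{j+1})+(y_{j+1}-y_{N-1})+c(y_{N-1}-y_N)\geq c(y_j-y_N). $$

Let $\rho_1\geq\dots\geq\rho_n$ be the eigenvalues of $A$. After $k$ steps we obtain
$$ \rho_n\leq\ell_d\leq\rho_d \qquad \mbox{and} \qquad \ell_j-\ell_d\geq c(\rho_j-\rho_n), \quad j\leq d-1. $$
If $j\leq d-1$ and $i\geq j$, then $\rho_i$ and $\ell_d$ both lie in $[\rho_n,\rho_j]$, so
$$ |\rho_i|\leq\ell_d+(\rho_j-\rho_n)\leq C\ell_j. $$
A product of $q$ eigenvalues with distinct indices therefore has absolute value at most
$$ C\prod_{j=1}^q\ell_{\min(j,d-1)}\leq C\,\ell_1\cdots\ell_{d-1}\,\nu^{q-d+1}. $$
This bounds the operator norm of the $q$-th exterior power of $A$, and hence every $q\times q$ minor. Finally, $\tau\geq h_x(\omega)\,\ell_1\cdots\ell_{d-1}$.
\end{proof}

\begin{lem}\label{support}
Let $x\in Z$, and let $A_0\in\Gamma_x$ satisfy $h_x(A_0)=1$. On a ball of fixed radius around $x$, there are a smooth function $b$ and a smooth family of linear functionals $L_z$ on real $(1,1)$-forms with the following properties.
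\begin{enumerate}
\item $L_z(\omega)=1$, and $L_z$ is positive on nonzero semipositive forms.
\item $L_z(A)\geq b(z)$ whenever $A\in\Gamma_z$ and $h_z(A)=1$, and $L_x(A_0)=b(x)$.
\item The $C^2$ norms of $L$ and $b$ are at most $C$, independently of $x$ and $A_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a smooth $\omega$-unitary frame on the ball, with derivatives bounded independently of $x$, and regard $A_0$ as a constant matrix. Let $s(z)$ be the value of $F(A_0)$ at $z$, and let $A(z)=A_0-s(z)\omega$. Let $\nu(z)$ and $\tau(z)$ be the quantities of Lemma \ref{minors} for $A(z)$. Set
$$ L_z(Q)=\frac{\partial_Qh_z(A(z))}{\tau(z)}, \qquad b(z)=\frac{d}{\tau(z)}. $$
Properties 1 and 2 follow from \eqref{elliptic}, \eqref{tangent} and Euler's identity.

The polynomial $h_z$ is a linear combination of $d\times d$ minors, with coefficients bounded in $C^2$. Its derivatives of order $i$ in the matrix variable are such combinations of $(d-i)\times(d-i)$ minors, and they vanish if $i>d$. Fix a constant matrix $Q$ of norm at most 1, and put
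$$ G(z,t)=h_z(A_0-t\omega), \qquad G_Q(z,t)=\partial_Qh_z(A_0-t\omega). $$
At the point $(z,s(z))$, Lemma \ref{minors} gives, for $i\geq0$ and $j\leq2$,
$$ |\partial_t^i\partial_z^jG|\leq C\tau\nu^{1-i}, \qquad |\partial_t^i\partial_z^jG_Q|\leq C\tau\nu^{-i}. $$
Also $\partial_tG=-\tau$ there. Differentiating $G(z,s(z))=1$ once and then twice shows that the first and second derivatives of $s$ are at most $C\nu$ in absolute value. By the chain rule, the function $z\mapsto G_Q(z,s(z))$ and its derivatives of order at most 2 are bounded by $C\tau(z)$. The case $Q=\omega$ gives the same bounds for $\tau$ itself. Since $\tau\geq c$ by \eqref{tangent}, property 3 follows from the quotient rule.
\end{proof}

\begin{proof}[Proof of Lemma \ref{main}]
At a maximum point of $\varphi-\varphi'$ we have $D\varphi\leq D\varphi'$, and so $\lambda\varphi-\psi\leq\lambda\varphi'-\psi'$. This proves \eqref{contraction} and uniqueness. The zero function solves \eqref{resolvent} with datum $-F(\alpha)$, so
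\begin{equation}\label{zero}
\lambda\|\varphi\|_\infty\leq\|\psi+F(\alpha)\|_\infty.
\end{equation}

We now bound the real Hessian of a smooth solution. The letter $C'$ denotes constants that may also depend on $\lambda$ and $\|\psi\|_{C^2}$. Put
$$ \Lambda=\max_{|v|=1}\nabla^2\varphi(v,v)\geq0, \qquad S=1+\|\nabla\varphi\|_\infty+\|\nabla^2\varphi\|_\infty. $$
The linear operator $Pu=Du\wedge\omega^{d-1}\wedge\Theta/\Omega$ is uniformly elliptic. The form $A=\alpha+D\varphi-(\lambda\varphi-\psi)\omega$ is admissible, so $P\varphi\geq-C'$. Together with $\nabla^2\varphi\leq\Lambda g$, this gives
$$ \|\nabla^2\varphi\|_\infty\leq C(\Lambda+\|\nabla\varphi\|_\infty)+C'. $$
Landau's inequality along geodesics reads $\|\nabla\varphi\|_\infty^2\leq4\|\varphi\|_\infty\|\nabla^2\varphi\|_\infty$. Using \eqref{zero}, we deduce that
\begin{equation}\label{SL}
S\leq C\Lambda+C'.
\end{equation}

Suppose that $\Lambda$ is attained at the point $x$ and the vector $e_1$, and take normal coordinates at $x$ whose first axis is $e_1$. Subscripts on $\varphi$ denote partial derivatives, and repeated indices are summed. Apply Lemma \ref{support} with $A_0=A(x)$, and write
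$$ L_z(D\varphi)=a^{pq}(z)\varphi_{pq}+b^p(z)\varphi_p. $$
The real symmetric matrix $a(z)$ is positive definite, and $a^{pq},b^p$ have $C^2$ norms at most $C$. The function
$$ L_z(\alpha)+a^{pq}\varphi_{pq}+b^p\varphi_p-\lambda\varphi+\psi-b $$
is nonnegative and vanishes at $x$. Its second derivative along $e_1$ is therefore nonnegative at $x$. With $\dot a=\partial_1a(x)$, this gives
\begin{equation}\label{twice}
\lambda\Lambda\leq a^{pq}\varphi_{11pq}+2\dot a^{pq}\varphi_{1pq}+b^p\varphi_{11p}+CS+C'.
\end{equation}

We claim that there is a matrix $R$ such that, at $x$,
\begin{equation}\label{factor}
\dot a=Ra+aR^T, \qquad |Ra|+\tr(RaR^T)\leq C.
\end{equation}
This is a form of Oleinik's lemma \cite{OR}. A nonnegative function $u$ with $C^2$ norm at most $C$ on a fixed interval around 0 satisfies $u'(0)^2\leq Cu(0)$. To see this, take $t=-cu'(0)$ in $0\leq u(0)+tu'(0)+Ct^2$. Let $\xi_p$ be an orthonormal eigenbasis of $a(x)$, with eigenvalues $\kappa_p>0$. Apply the inequality to the quadratic form of $a(te_1)$ at the vectors $\xi_p\pm\xi_q$. In this basis, we get $(\dot a^{pq})^2\leq C(\kappa_p+\kappa_q)$. The matrix with entries $\dot a^{pq}/(\kappa_p+\kappa_q)$ then satisfies \eqref{factor}.

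Let $T=\nabla^2\varphi-\Lambda g\leq0$. At $x$ we have $Te_1=0$, $|T|\leq CS$, and
$$ \partial_pT_{1q}=\varphi_{1pq}+O(S), \qquad \partial_p\partial_qT_{11}=\varphi_{11pq}+O(S), $$
with implied constants of type $C$. The function $U(z)=T_z(e_1+Rz,e_1+Rz)$ has a maximum at $z=0$. Its gradient vanishes there, so $|\varphi_{11p}|\leq CS$. Its Hessian is negative semidefinite, so
$$ 0\geq a^{pq}\partial_p\partial_qU=a^{pq}\partial_p\partial_qT_{11}+4(Ra)_{qp}\,\partial_pT_{1q}+2\tr(TRaR^T). $$
By \eqref{factor} and the symmetry of $\varphi_{1pq}$, this yields
$$ a^{pq}\varphi_{11pq}+2\dot a^{pq}\varphi_{1pq}\leq CS. $$
Now \eqref{twice} and \eqref{SL} give $\lambda\Lambda\leq C_1\Lambda+C'$, where $C_1>0$ depends on neither $\lambda$ nor $\psi$. We fix $\lambda=C_1+1$ and conclude that $S\leq C'$.

Existence follows by the continuity method along the data $t\psi-(1-t)F(\alpha)$, $0\leq t\leq1$. For $t=0$ the solution is zero. The linearized operator is elliptic with zeroth order coefficient $-\lambda$, hence invertible, which gives openness. By the $C^2$ bound, the equation is uniformly elliptic along the solutions. It is concave in the Hessian, so the Evans--Krylov theorem \cite[Theorem 17.14]{GT} and the Schauder estimates bound all higher derivatives. This gives closedness.
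\end{proof}

We next iterate Lemma \ref{main}. The higher derivatives of the iterates may grow, but we only need finitely many steps.

\begin{prop}\label{general}
Suppose that $\alpha$ is admissible and $\int_Z\Omega<\int_Z\alpha^d\wedge\Theta$. Let a group of biholomorphisms preserve $\omega,\gamma_i,\alpha,\Omega$ and commute with $D$. Assume that, for $t\in\R$ and $j\in\{d-1,d\}$, the integral
\begin{equation}\label{stokes}
\int_Z(\alpha+t\omega+D\varphi)^j\wedge\omega^{d-j}\wedge\Theta
\end{equation}
is the same for all invariant smooth functions $\varphi$. Then there is an invariant smooth $\varphi$ such that $\alpha+D\varphi$ is admissible and $(\alpha+D\varphi)^d\wedge\Theta\geq\Omega$.
\end{prop}

\begin{proof}
Let $0<\delta<1$. The constants below do not depend on $\delta$. Put $u_0=0$, and let $u_{j+1}$ solve \eqref{resolvent} with $\psi=(\lambda-\delta)u_j$. By uniqueness, each $u_j$ is invariant. By \eqref{contraction} and \eqref{zero},
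$$ \|u_{j+1}-u_j\|_\infty\leq(1-\delta/\lambda)^j\,\|F(\alpha)\|_\infty/\lambda, $$
and so $\delta\|u_j\|_\infty\leq\|F(\alpha)\|_\infty$. Take $\varphi=u_j$ with $j$ large. Then the function $\Phi=F(\alpha+D\varphi)$ satisfies
\begin{equation}\label{almost}
|\Phi-\delta\varphi|\leq\delta, \qquad |\Phi|\leq C.
\end{equation}
If $\Phi\geq0$ everywhere, we are done. We assume that $s=\min\Phi<0$ and derive a contradiction for small $\delta$. Put $A=\alpha+D\varphi-\Phi\omega$, so that $A$ is admissible and $h(A)=1$.

We first bound the oscillation of $\varphi$ by the method of B{\l}ocki \cite{Bl}, in the form used in \cite{Sz}. Admissibility of $A$ gives $P\varphi\geq-C$. The weak Harnack inequality \cite[Theorem 9.22]{GT}, applied along chains of balls, yields
\begin{equation}\label{harnack}
\int_Z(\max\varphi-\varphi)^p\,\Omega\leq C
\end{equation}
for a fixed $p>0$. Take a holomorphic coordinate ball $\{|z|\leq1\}$ of fixed size, centered at a minimum point of $\varphi$. Let $v=\varphi+\eps|z|^2$, where $0<\eps<1$. Let $\mathcal C$ be the set of points of the ball where $|\nabla v|<\eps/2$ and the tangent plane of $v$ lies below $v$. Since $v\geq v(0)+\eps$ on the boundary, the Alexandrov--Bakelman--Pucci estimate \cite[Proposition 11]{Sz} states that
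$$ c\,\eps^{2n}\leq\int_{\mathcal C}\det(v_{pq}), $$
where $(v_{pq})$ is the real Hessian.

On $\mathcal C$, this Hessian is positive semidefinite, $|\nabla\varphi|\leq3\eps$, and $\varphi\leq\min\varphi+\eps$. By \eqref{almost} and $s<0$, we also have $\Phi\leq3\delta$ there. Thus
$$ A-dd^cv\geq\alpha-C(\eps+\delta)\omega \quad \mbox{on } \mathcal C. $$
Fix $\eps$ so small that the right side is admissible whenever $\delta\leq\eps$. As $h^{1/d}$ is superadditive on the closed cone, we have on $\mathcal C$
$$ 1=h(A)\geq h(dd^cv)\geq c\det(v_{i\bar j})^{d/n}\geq c\det(v_{pq})^{d/(2n)}. $$
The middle inequality uses $\gamma_i\geq c\omega$ and the arithmetic--geometric mean inequality. The last is the standard comparison of real and complex determinants of a positive semidefinite Hessian \cite{Bl}. Hence $\mathcal C$ has measure at least $c$, and \eqref{harnack} gives $\max\varphi-\min\varphi\leq C$. By \eqref{almost},
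$$ 0\leq\Phi-s\leq C\delta. $$

Now let $\chi=\alpha-s\omega+D\varphi=A+(\Phi-s)\omega$. The roots of $A$ are positive, so $t\mapsto h(A+t\omega)$ is increasing and convex for $t\geq0$. Therefore
$$ \chi^d\wedge\Theta-\Omega\leq d\,(\Phi-s)\,\chi^{d-1}\wedge\omega\wedge\Theta\leq C\delta\,\chi^{d-1}\wedge\omega\wedge\Theta. $$
Integrate, and use the assumption on \eqref{stokes} together with $-C\leq s<0$. We obtain
$$ \int_Z\alpha^d\wedge\Theta-\int_Z\Omega\leq\int_Z(\alpha-s\omega)^d\wedge\Theta-\int_Z\Omega\leq C\delta, $$
which is false for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CY}]
Apply Proposition \ref{general} with $Z=X$, $D=dd^c$ and the trivial group. The integrals \eqref{stokes} do not depend on $\varphi$, by Stokes' theorem.
\end{proof}

\section{Inequalities for intersection numbers of nef classes}

In this section, we deduce Theorem \ref{cover}. We follow the plan of \cite{HMWX}: treat covers of sets by integrating a pointwise inequality, and then reach multisets by polarization. Two changes are needed. The form produced by Proposition \ref{general} is admissible but need not be positive, so the pointwise inequality must hold on the whole cone $\Gamma_x$. Also, the polarization in \cite{HMWX} is specific to projective varieties. We replace it by a construction that uses the first order terms in $D$.

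The pointwise inequality follows from the well-known Rayleigh property of hyperbolic polynomials and Shearer's argument.

\begin{lem}\label{pointwise}
Let $h$ be hyperbolic of degree $d$, and let $A,Q_1,\dots,Q_d\in\Gamma_h$. For $S\subset[d]=\{1,\dots,d\}$, put $u(S)=(\prod_{i\in S}\partial_{Q_i})h(A)$. Then $u(S)>0$, and every $r$-cover $S_1,\dots,S_m$ of $[d]$ satisfies
$$ u([d])^r\,u(\emptyset)^{m-r}\leq\prod_{j=1}^mu(S_j). $$
\end{lem}

\begin{proof}
Positivity follows from Theorem \ref{garding}. Let $i,j\notin S$ be distinct, and let $p=(\prod_{l\in S}\partial_{Q_l})h$. Formula \eqref{weights} with $E=Q_i$ and $Q=Q_j$ gives
$$ \frac{\partial_{Q_j}p(A+tQ_i)}{p(A+tQ_i)}=\sum_l\frac{w_l}{\ell_l+t}, \qquad w_l\geq0, \quad \ell_l>0. $$
The derivative at $t=0$ is nonpositive, which says that $\log u$ is submodular. With $\delta_i=\log u([i])-\log u([i-1])$, it follows that
$$ \log u(S)-\log u(\emptyset)\geq\sum_{i\in S}\delta_i, $$
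with equality for $S=[d]$. Summing over the cover proves the lemma.
\end{proof}

Write $[p,q]_l=\sum_{i=0}^lp^iq^{l-i}$. The next result treats covers of sets, with auxiliary factors of this form.

\begin{prop}\label{sets}
Let $W$ be a compact connected K\"ahler manifold of dimension $d+l_1+\dots+l_N$, where $d\geq2$. Let $\alpha,\eta_1,\dots,\eta_d$ and $p_e,q_e$, $1\leq e\leq N$, be nef classes. For $S\subset[d]$, put
$$ v(S)=\int_W\alpha^{[d-|S|]}\prod_{i\in S}\eta_i\prod_{e=1}^N[p_e,q_e]_{l_e}. $$
Then every $r$-cover $S_1,\dots,S_m$ of $[d]$ satisfies $v([d])^r\,v(\emptyset)^{m-r}\leq\prod_jv(S_j)$.
\end{prop}

\begin{proof}
By continuity, we may assume that all the classes are K\"ahler. We use the same letters for K\"ahler forms representing them. If $p_e$ and $q_e$ came from line bundles, then $[p_e,q_e]_{l_e}$ would be a push-forward from the projectivization of their sum. We imitate that bundle on a product, using Cartan's equivariant differential.

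Let $Z=W\times(\P^1)^N$, with the torus acting by rotations of the last $N$ factors. On the $e$-th factor, with affine coordinate $w_e=\rho_e\exp(i\vartheta_e)$, put
$$ \mu_e=\frac{\rho_e^2}{1+\rho_e^2}, \qquad \sigma_e=\frac{d\mu_e\wedge d\vartheta_e}{2\pi}, \qquad V_e=\frac{\rho_e}{2}\frac{\partial}{\partial\rho_e}. $$
These extend smoothly to $\P^1$, and $\sigma_e$ is the Fubini--Study form. Define $D$ using the fields $V_e$ and the forms $\theta_e=p_e-q_e$. Let $\iota_e$ be contraction with $2\pi\,\partial/\partial\vartheta_e$, and set
$$ \tilde d=d+\sum_e\theta_e\wedge\iota_e. $$
This is an antiderivation. Since $d\theta_e=0$ and $\iota_{e'}\theta_e=0$, Cartan's formula gives $\tilde d^{\,2}=0$ on invariant forms. With $d^c=\frac{i}{4\pi}(\bar\partial-\partial)$ we have $\iota_ed^cu=V_eu$, and hence $Du=\tilde d\,d^cu$.

If a form $\xi$ has degree $2\dim Z-1$, then $\theta_e\wedge\xi=0$, so $\theta_e\wedge\iota_e\xi=\iota_e(\theta_e\wedge\xi)=0$. Thus $\int_Z\tilde d\xi=0$. Consequently, the integral of a top degree product of invariant $\tilde d$-closed $(1,1)$-forms does not change when $D\varphi$, with $\varphi$ invariant, is added to a factor.

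Closed forms pulled back from $W$ are invariant and $\tilde d$-closed. So are the semipositive forms
$$ \zeta_e=\sigma_e+\mu_ep_e+(1-\mu_e)q_e, $$
because $\zeta_e=q_e+D\log(1+|w_e|^2)$ where $w_e\neq\infty$. Integration over the $e$-th factor gives
\begin{equation}\label{fiber}
\int_{\P^1}\zeta_e^{l_e+1}=(l_e+1)\int_0^1\big(\mu p_e+(1-\mu)q_e\big)^{l_e}d\mu=[p_e,q_e]_{l_e}.
\end{equation}

The form $\omega=\alpha+\sum_e\zeta_e$ is positive on $Z$. For $\eps>0$, let a superscript $\eps$ denote the addition of $\eps\omega$, and put $\Theta=\prod_e(\zeta_e^\eps)^{l_e+1}$. This is a product of $\dim Z-d$ positive forms. For an invariant function $\varphi$, consider the top degree forms
$$ \nu_S=(\alpha^\eps+D\varphi)^{[d-|S|]}\wedge\prod_{i\in S}\eta_i^\eps\wedge\Theta. $$
Their integrals $v_\eps(S)$ are positive and do not depend on $\varphi$. By \eqref{fiber}, they tend to $v(S)$ as $\eps\to0$. The volume form $\nu_{[d]}$ is itself independent of $\varphi$.

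Let $0<t<v_\eps(\emptyset)/v_\eps([d])$. Proposition \ref{general}, applied to $\alpha^\eps$ and $\Omega=d!\,t\,\nu_{[d]}$, provides an invariant $\varphi$ such that $\alpha^\eps+D\varphi$ is admissible and $\nu_\emptyset\geq t\nu_{[d]}$. At each point, apply Lemma \ref{pointwise} to the polynomial $A\mapsto A^{[d]}\wedge\Theta/\Omega$, with $Q_i=\eta_i^\eps$. It shows that the forms $\nu_S$ are positive and, as densities,
$$ \prod_{j=1}^m\nu_{S_j}\geq\nu_{[d]}^r\,\nu_\emptyset^{m-r}\geq t^{m-r}\nu_{[d]}^m. $$
By H\"older's inequality,
$$ \prod_{j=1}^mv_\eps(S_j)\geq\Big(\int_Z\prod_{j=1}^m\nu_{S_j}^{1/m}\Big)^m\geq t^{m-r}v_\eps([d])^m. $$
Let $t\to v_\eps(\emptyset)/v_\eps([d])$, and then let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
For $d=1$ the two sides are equal, so let $d\geq2$. Both sides are continuous and homogeneous of degree $m$ in $\gamma$. We may therefore assume that $\gamma=f(\gamma_1,\dots,\gamma_s)$, with $f$ given by \eqref{covol}. The product $\gamma_1\cdots\gamma_k$ is the case where $Y$ is a point of $(\P^1)^k$. Let $\tilde Y$ be a projective resolution of singularities of $Y$. The classes $H_i$ pull back to nef classes on $\tilde Y$, and
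$$ \gamma=\int_{\tilde Y}\prod_{i=1}^s[\gamma_i,H_i]_{n_i}. $$

Partition $[d]$ into blocks $J_e$ of sizes $B(e)$. Let $W=X\times\tilde Y\times(\P^1)^d$, which has dimension $d+\sum_in_i+\sum_eB(e)$. Let $\eta_1,\dots,\eta_d$ be the hyperplane classes of the last $d$ factors, and put $\eta(e)=\sum_{i\in J_e}\eta_i$. We apply Proposition \ref{sets} on $W$, with the auxiliary product
$$ \prod_{i=1}^s[\gamma_i,H_i]_{n_i}\ \prod_e[\beta_e,\eta(e)]_{B(e)}. $$
Let $S\subset[d]$, and put $I(e)=|S\cap J_e|$. On integrating over $(\P^1)^{J_e}$, only the term $\beta_e^{I(e)}\eta(e)^{B(e)-I(e)}$ contributes, and it gives $(B(e)-I(e))!\,\beta_e^{I(e)}$. Hence
\begin{equation}\label{value}
v(S)=(B-I)!\,I!\,\big(\beta^{[I]}\alpha^{[d-|I|]}\gamma\big)=B!\,\binom{B}{I}^{-1}\big(\beta^{[I]}\alpha^{[d-|I|]}\gamma\big).
\end{equation}

It remains to lift the cover. Order each block $J_e$ cyclically. Going around it, assign the first $I_1(e)$ elements to $S_1$, the next $I_2(e)$ elements to $S_2$, and so on. Since $I_j(e)\leq B(e)$, no set receives an element twice. Since $\sum_jI_j(e)=rB(e)$, each element is used exactly $r$ times. So $S_1,\dots,S_m$ is an $r$-cover of $[d]$ with $|S_j\cap J_e|=I_j(e)$. Substituting \eqref{value} into Proposition \ref{sets} and cancelling $(B!)^m$ completes the proof.
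\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} P. Aluffi. Lorentzian polynomials, Segre classes, and adjoint polynomials of convex polyhedral cones. Adv. Math. 437 (2024).

\bibitem{Bl} Z. B{\l}ocki. On uniform estimate in Calabi--Yau theorem. Sci. China Ser. A 48 (2005).

\bibitem{BH} P. Br\"and\'en and J. Huh. Lorentzian polynomials. Ann. of Math. 192 (2020).

\bibitem{DK} S. Dinew and S. Ko{\l}odziej. Liouville and Calabi--Yau type theorems for complex Hessian equations. Amer. J. Math. 139 (2017).

\bibitem{DN} T.-C. Dinh and V.-A. Nguy\^en. The mixed Hodge--Riemann bilinear relations for compact K\"ahler manifolds. Geom. Funct. Anal. 16 (2006).

\bibitem{Ga} L. G{\aa}rding. An inequality for hyperbolic polynomials. J. Math. Mech. 8 (1959).

\bibitem{GT} D. Gilbarg and N. S. Trudinger. Elliptic Partial Differential Equations of Second Order. Second edition, Springer, 1983.

\bibitem{Gr} M. Gromov. Convex sets and K\"ahler manifolds. In Advances in Differential Geometry and Topology, World Scientific, 1990.

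\bibitem{HL} F. R. Harvey and H. B. Lawson. G{\aa}rding's theory of hyperbolic polynomials. Comm. Pure Appl. Math. 66 (2013).

\bibitem{HMW} Z. Hou, X.-N. Ma, and D. Wu. A second order estimate for complex Hessian equations on a compact K\"ahler manifold. Math. Res. Lett. 17 (2010).

\bibitem{HX} J. Hu and J. Xiao. Intersection theoretic inequalities via Lorentzian polynomials. Math. Ann. 390 (2024).

\bibitem{HMMS} J. Huh, J. Matherne, K. M\'esz\'aros, and A. St.~Dizier. Logarithmic concavity of Schur and related polynomials. Trans. Amer. Math. Soc. 375 (2022).

\bibitem{HMWX} J. Huh, M. Micha{\l}ek, B. Wang, and J. Xiao. Correlation inequalities for volume polynomials. arXiv:2610.34562 (2026).

\bibitem{JL} C. Jiang and Z. Li. Algebraic reverse Khovanskii--Teissier inequality via Okounkov bodies. Math. Z. 305 (2023).

\bibitem{K} N. V. Krylov. Controlled Diffusion Processes. Springer, 1980.

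\bibitem{LX} B. Lehmann and J. Xiao. Correspondences between convex geometry and complex geometry. \'Epijournal G\'eom. Alg\'ebrique 1 (2017).

\bibitem{OR} O. A. Oleinik and E. V. Radkevich. Second Order Equations with Nonnegative Characteristic Form. Plenum Press, 1973.

\bibitem{Po} D. Popovici. Sufficient bigness criterion for differences of two nef classes. Math. Ann. 364 (2016).

\bibitem{Sz} G. Sz\'ekelyhidi. Fully non-linear elliptic equations on compact Hermitian manifolds. J. Differential Geom. 109 (2018).

\bibitem{X} J. Xiao. Hodge-index type inequalities, hyperbolic polynomials, and complex Hessian equations. Int. Math. Res. Not. (2021).

\bibitem{Y} S.-T. Yau. On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I. Comm. Pure Appl. Math. 31 (1978).

\end{thebibliography}

\end{document}
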